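\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}_{\F}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\collapse}{\mathrm{NP}\subseteq\mathrm{coNP/poly}}

\title{Kernelization Using Low-Rank Perturbations\\ on Monadically Dependent Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

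\begin{document}
\maketitle

\begin{abstract}
Gajarsk\'y et al.\ showed that problems with finite integer index, parameterized by a modulator to constant treedepth, have linear kernels on classes of bounded expansion and almost-linear kernels on nowhere dense classes. They raised the question of a dense counterpart. We prove one that enlarges the graph classes and weakens the parameter. The kernels are linear on all classes of bounded merge-width, and almost linear on all monadically dependent classes. The parameter is the least rank of a change to the adjacency matrix that moves the graph into a target class. The target can be any hereditary class of bounded rank-width from which long paths are far, for instance the cographs or a class of bounded shrub-depth.

Unless $\collapse$, the condition on paths is necessary even for polynomial kernels. Among hereditary classes that miss some permutation graph, monadic dependence is necessary even for subquadratic kernels.
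\end{abstract}

\section{Introduction}

A kernelization shrinks an instance, in polynomial time, to a size that depends only on its parameter. Meta-theorems provide kernels for whole families of problems. The best known ones give linear kernels on graphs of bounded genus~\cite{BFLPST}, on graphs excluding a minor~\cite{FLST}, and on graphs excluding a topological minor~\cite{Kim}. They apply to problems with \emph{finite integer index} (FII). They work by replacing \emph{protrusions}, which are simple subgraphs attached to the rest of the graph through few vertices.

Gajarsk\'y, Hlin\v{e}n\'y, Obdr\v{z}\'alek, Ordyniak, Reidl, Rossmanith, S\'anchez Villaamil and Sikdar~\cite{Gaj} carried this method to the top of the sparse hierarchy. Let $S$ be a smallest vertex set whose deletion leaves treedepth at most a constant $d$. They proved that every problem with FII on graphs of bounded treedepth has a kernel with $O(|S|)$ vertices on each class of bounded expansion, and with $O(|S|^{1+\eps})$ vertices on each nowhere dense class. They observed that a suitable parameter has to grow when edges are subdivided, and they asked about meta-kernels for dense classes.

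Later work has gone in two directions. One treats individual problems on all graphs. For example, \textsc{Vertex Cover} has a polynomial kernel for treedepth modulators, while \textsc{Dominating Set} does not~\cite{BS}; see also~\cite{BJS}. The other varies the parameter. Ganian, Slivovsky and Szeider~\cite{GSS} parameterize by the number of modules of bounded rank-width that partition the graph. Eiben, Ganian and Szeider~\cite{EGS} let the modulator consist of split-modules of bounded rank-width, and obtain linear kernels for MSO sentences on classes of bounded expansion. Both papers replace sets of cut-rank at most one.

Meanwhile the sparse hierarchy has acquired dense counterparts. Bounded \emph{merge-width}~\cite{DT} generalizes both bounded expansion and bounded twin-width. \emph{Monadic dependence} generalizes bounded merge-width and nowhere denseness. Dreier, M\"ahlmann, McCarty, Pilipczuk and Toru\'nczyk~\cite{DMMPT} recently proved that monadically dependent classes have almost linear neighborhood complexity. Their theorem is the only deep property of these classes that our upper bounds use.

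On dense graphs, vertex deletion is a poor measure of distance, since a clique is simple but far from bounded treedepth. We use instead the \emph{perturbations} of vertex-minor theory (see~\cite{McC}). For a target class $\F$, let $\dist(G)$ be the least rank of a binary matrix whose addition turns $G$ into a member of $\F$. When $\F$ consists of the graphs of treedepth at most $d$, we have $\dist(G)\le 2|S|$, while cliques have distance at most one.

\subsubsection*{Our contribution}
Call an infinite hereditary class $\F$ \emph{admissible} if it has bounded rank-width and the distance of the $n$-vertex path from $\F$ tends to infinity. Examples are the graphs of bounded treedepth, the graphs of bounded shrub-depth, and the cographs. The last example shows that no bound on depth is needed. Put $k=\dist(G)+1$.

Our main result, Theorem~\ref{thm:main}, gives kernels of size $O(k^{1+\eps})$ on every monadically dependent class, and with $O(k)$ vertices on every class of bounded merge-width. It applies to all problems with FII for labeled gluing, and thus to all sentences of counting monadic second-order logic (CMSO). On classes that exclude a biclique it also applies to all problems of~\cite{Gaj}, so it contains both size bounds of that paper. The algorithm needs neither $k$ nor the perturbation. CMSO optimization problems need not have FII, but we compress all of them to $O(k^{2+\eps})$ bits.

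We then show that the hypotheses are essentially forced, unless $\collapse$. Among hereditary targets of bounded rank-width, the admissible ones are exactly those for which the theorem holds. This turns the observation of~\cite{Gaj} on subdivisions into a characterization. Among hereditary input classes that miss some permutation graph, the theorem holds exactly for the monadically dependent ones.

There are two limitations. Our running time is polynomial, whereas that of~\cite{Gaj} is linear or almost linear. Also, our lower bound does not cover every hereditary class: the class of permutation graphs, in particular, remains open.

\subsubsection*{Organisation}
Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:machinery} develops protrusions for cut-rank. Section~\ref{sec:kernels} proves the meta-theorem, and Section~\ref{sec:lower} the lower bounds. Section~\ref{sec:concl} lists open problems.

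\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. They may carry a fixed number of vertex colors, which formulas can refer to but which are ignored in the definitions of graph classes and parameters. We write $V$ for $V(G)$, $|G|$ for $|V|$, and $P_n$ for the path on $n$ vertices. A class is \emph{hereditary} if it is closed under induced subgraphs.

\subsection{Cut-rank and perturbations}

All linear algebra is over $\mathbb F_2$. We identify a graph with its adjacency matrix. For a matrix $A$ we write $A(X,Y)$ for a submatrix and $A(u,\cdot)$ for a row. The \emph{cut-rank} of $X\subseteq V$ is $\rho_G(X)=\rk G(X,V\setminus X)$; we drop the index $G$ when it is clear. Cut-rank is invariant under complementing $X$ and is submodular~\cite{OS}, so
\begin{equation}\label{eq:submod}
\rho(X\cup Y)+\rho(X\cap Y)\le\rho(X)+\rho(Y),\qquad
\rho(X\setminus Y)+\rho(Y\setminus X)\le\rho(X)+\rho(Y).
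\end{equation}
A graph has \emph{rank-width} at most $w$ if there is a rooted binary tree with leaf set $V$ in which the leaves below each node form a set of cut-rank at most $w$. A class has bounded rank-width if and only if it has bounded clique-width~\cite{OS}.

\begin{definition}[Perturbation]
A graph $G$ is a \emph{$t$-perturbation} of a graph $H$ on the same vertex set if there is a symmetric matrix $M$ of rank at most $t$ with $G(u,v)=H(u,v)+M(u,v)$ for all $u\ne v$. For an infinite hereditary class $\F$, let $\dist(G)$ be the least $t$ such that $G$ is a $t$-perturbation of a member of $\F$.
\end{definition}

Complementing the edges inside a set is a $1$-perturbation. Changing the neighborhood of one vertex is a $2$-perturbation. Passing to an induced subgraph does not increase $\dist$.

\begin{definition}[Admissible target]
An infinite hereditary class $\F$ is \emph{admissible} if it has bounded rank-width and $\dist(P_n)\to\infty$. We denote by $\F^{(t)}$ the class of $t$-perturbations of disjoint unions of $t$-perturbations of members of $\F$.
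\end{definition}

The class $\F^{(t)}$ is hereditary, and it has bounded rank-width if $\F$ does. A class is \emph{labeled-wqo} if, for every finite set of vertex labels, its labeled members are well-quasi-ordered by label-preserving induced subgraph embeddings. This holds for bounded treedepth~\cite{Ding}, for bounded shrub-depth~\cite{GHNOO}, and for cographs~\cite{AL}.

\begin{lemma}\label{lem:wqo}
Let $\F$ be infinite, hereditary and labeled-wqo. Then every $\F^{(t)}$ is labeled-wqo and excludes some path. Moreover, $\F$ is admissible.
\end{lemma}
\begin{proof}
A symmetric matrix of rank at most $t$ has at most $2^t$ distinct rows. It is therefore described by one of finitely many labels per vertex and one of finitely many patterns on the labels. So taking $t$-perturbations preserves being labeled-wqo. By Higman's lemma, so does taking disjoint unions. Paths with marked ends form an antichain, so $\F^{(t)}$ excludes some path $P_n$, and then $\dist(P_n)>t$. Finally, hereditary labeled-wqo classes have bounded clique-width by a theorem of Duron, M\"ahlmann and Toru\'nczyk~\cite{DuMT}.
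\end{proof}

\subsection{Parameterized problems and kernels}

A \emph{graph problem} $\Pi$ is an isomorphism-closed set of pairs $(G,\xi)$ with $\xi\in\mathbb Z$. A \emph{kernel} for $\Pi$ on a class $\K$ maps each $(G,\xi)$ with $G\in\K$, in polynomial time, to an equivalent instance $(G',\xi')$. As in~\cite{Gaj}, size bounds refer to $G'$, and the algorithm may contain finite tables that depend on $\Pi$ and on the classes. A \emph{compression} may output an instance of any fixed problem, and its size is the total number of bits. In MSO and CMSO, quantifiers range over vertices and vertex sets.

\subsection{Monadic dependence}

A \emph{transduction} colors a graph arbitrarily with a fixed number of colors, defines a new edge relation by a fixed first-order formula, and takes an induced subgraph. A class is \emph{monadically dependent} if no transduction produces all graphs from it. Transductions compose, so they preserve this property. Nowhere dense classes are monadically dependent~\cite{AA}.

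By~\cite[Theorem~2]{DMMPT}, the vertices of a graph from a monadically dependent class have $O(|A|^{1+\eps})$ distinct neighborhoods in any nonempty vertex set $A$, for every $\eps>0$. A class has \emph{inherently linear neighborhood complexity}~\cite{DGP} if the bound $O(|A|)$ holds in each of its transductions. This is so for classes of bounded merge-width~\cite{DT,BG}, which include those of bounded expansion and those of bounded twin-width.

\begin{proposition}\label{prop:nc}
Let $\K$ be monadically dependent and let $\chi(x,y)$ be a first-order formula on colored graphs. There is a nondecreasing function $\nu$, with $\nu(n)=O(n^{1+\eps})$ for every $\eps>0$, such that for every coloring of every $G\in\K$ and every $A\subseteq V$ there are at most $\nu(|A|)$ distinct sets $\{a\in A:\chi(v,a)\}$ with $v\in V$. If $\K$ has inherently linear neighborhood complexity, then $\nu(n)=O(n)$.
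\end{proposition}
\begin{proof}
Apply the bounds above to the transduction that marks $A$ and joins $v\notin A$ to $a\in A$ when $\chi(v,a)$ holds. The vertices $v\in A$ contribute at most $|A|$ further sets.
\end{proof}

The next lemma is a standard consequence, in the spirit of Welzl~\cite{Welzl}.

\begin{lemma}\label{lem:encode}
Let $\K$ be monadically dependent. The $n$-vertex induced subgraphs of its members can be encoded in polynomial time, using $O(n^{1+\eps})$ bits for every $\eps>0$.
\end{lemma}
\begin{proof}
Take $\nu$ for the adjacency formula and, for large $n$, let $x$ be the largest integer with $\nu(x)<n$. Then $x=\Omega(n^{1-\eps})$. Suppose that every two neighborhoods differ in more than $(2n\ln n)/x$ vertices. Then $x$ random vertices distinguish all $n$ neighborhoods with positive probability, which contradicts $\nu(x)<n$. So the two closest neighborhoods differ in $O(n^{\eps}\log n)$ vertices. Record the two vertices and this difference, delete one of the two, and repeat. This takes $O(n^{1+\eps}\log^2n)$ bits, and $\eps$ is arbitrary.
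\end{proof}

\section{The Protrusion Machinery for Cut-Rank}\label{sec:machinery}

Our protrusions are attached through cuts of small rank. The matching way to glue graphs uses labels in place of boundary vertices.

\begin{definition}[Labeled FII]
A \emph{$q$-labeled graph} is a graph $J$ with a map $\lambda\colon V(J)\to\{1,\dots,q\}$. A \emph{$q$-context} is a graph $C$ with a set $\mu(y)\subseteq\{1,\dots,q\}$ for each vertex $y$. The graph $J\oplus C$ is their disjoint union together with all edges $xy$ such that $\lambda(x)\in\mu(y)$.

For a problem $\Pi$, write $J\equiv J'$ if $J$ and $J'$ use the same labels and there is an integer offset $\Delta$ such that, for all $C$ and $\xi$,
\[(J\oplus C,\xi)\in\Pi\iff(J'\oplus C,\xi+\Delta)\in\Pi .\]
The problem has \emph{labeled FII} if, for all $q$ and $w$, the $q$-labeled graphs of rank-width at most $w$ fall into finitely many equivalence classes.
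\end{definition}

Every CMSO sentence defines such a problem, with all offsets zero, by the composition theorem for CMSO~\cite{CE}. If $\rho(X)\le t$, then the vertices of $X$ have at most $2^t$ distinct neighborhoods outside $X$. Using these as labels, we can write $G=G[X]\oplus C$ and replace $G[X]$ by any equivalent labeled graph.

A replacement may take the graph out of its class. We therefore find all protrusions first, by merging vertex sets, and replace them afterwards. The merges must not spoil the low-rank cuts that are needed later. The following notion ensures this. It is a variant of the titanic sets used for rank-decompositions~\cite{HO}; well-linked sets play a similar role for ordinary protrusions in~\cite{BHJK}.

\begin{definition}[Anchored merge]
Let $\X$ be a partition of $V$. A \emph{union} means a union of parts of $\X$. A union $X$ is \emph{anchored} at a part $X_0\subseteq X$ if every union $A$ with $X_0\subseteq A\subseteq X$ satisfies
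\[\rho(A)\ge\rho(X)\quad\text{or}\quad\rho(X\setminus A)>\rho(X).\]
An \emph{anchored merge} makes such an $X$ a single part. When we start from singletons, each part has an \emph{anchor} vertex: a singleton is its own anchor, and $X$ inherits the anchor of $X_0$.
\end{definition}

\begin{lemma}\label{lem:round}
Let $\X$ arise from the singletons by anchored merges, and let $Y\subseteq V$. There is a union $Y'$ with $\rho(Y')+e\le\rho(Y)$, where $e$ counts the parts $X$ for which exactly one of the statements ``$X\subseteq Y'$'' and ``the anchor of $X$ lies in $Y$'' holds.
\end{lemma}
\begin{proof}
For singletons take $Y'=Y$. Suppose that $Y''$ works just before the merge of a union $X$ anchored at $X_0$. By complementing both $Y$ and $Y''$ if necessary, we may assume $X_0\subseteq Y''$.

If $\rho(X\cap Y'')\ge\rho(X)$, take $Y'=Y''\cup X$. Then $\rho(Y')\le\rho(Y'')$ by~\eqref{eq:submod}, and $e$ does not grow. Otherwise $\rho(X\setminus Y'')>\rho(X)$, and we take $Y'=Y''\setminus X$. Then $\rho(Y')<\rho(Y'')$ by~\eqref{eq:submod}, and $e$ grows by at most one.
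\end{proof}

\begin{lemma}\label{lem:anchor}
There is a function $f$ with the following property, for every graph and every partition of its vertices. Every union $X$ of at least $f(p)$ parts with $\rho(X)\le p$ contains an anchored union of at least two parts that has cut-rank at most $p$.
\end{lemma}
\begin{proof}
A union of cut-rank zero is anchored, so we can take $f(0)=2$. Let $p\ge1$, put $g=f(p-1)$, and let $f(p)\ge2g$ be large in terms of $p$ and $g$. By induction we may assume:
\begin{equation}\label{eq:big}
\text{every union of at least $g$ parts inside $X$ has cut-rank at least $p$.}
\end{equation}
In particular $\rho(X)=p$. Suppose that $X$ is not anchored at any part. Then each part of $X$ lies in a union $A\subseteq X$ with $\rho(A)<p$ and $\rho(X\setminus A)\le p$. By~\eqref{eq:big}, each such $A$ has fewer than $g$ parts. The sunflower lemma gives as many of them as we like, say $A_i=S\cup E_i$, with a common core $S$ and pairwise disjoint nonempty petals $E_i$.

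Put $X'=X\setminus S$. By~\eqref{eq:submod} we have $\rho(S)<2p$ and $\rho(X')<3p$. By~\eqref{eq:big} we have $\rho(X')\ge p$. Choose a row basis of $G(X',V\setminus X')$ and drop the fewer than $3p$ petals that meet it. For every other petal,
\[\rk G(X'\setminus E_i,\,V\setminus X')=\rho(X')\ge p\ge\rho(X\setminus A_i)=\rk G\bigl(X'\setminus E_i,\,(V\setminus X')\cup E_i\bigr).\]
Hence the columns of $G(X'\setminus E_i,E_i)$ are spanned by the columns of $G(X'\setminus E_i,V\setminus X')$.

Let $\W\subseteq\mathbb F_2^V$ be spanned by the rows and the columns of $G(X',V\setminus X')$ and by the rows of $G(S,V\setminus S)$, all extended by zeros. Then $\dim\W\le8p$. We claim that each row of $G(A_i,V\setminus A_i)$ is the restriction of a vector of $\W$. For a vertex of $S$ this is clear. For a vertex of $E_i$, the entries in $X'\setminus E_i$ are supplied by the columns of $G(X',V\setminus X')$, and the entries in $V\setminus X$ by its own row in that matrix.

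So there is a subspace $\W_i\subseteq\W$ of dimension $\rho(A_i)<p$ whose restriction to $V\setminus A_i$ contains all these rows. The number of subspaces of $\W$ is bounded in terms of $p$, so some $g$ of the sets $A_i$ share the same subspace. Their union has at least $g$ parts and cut-rank less than $p$. This contradicts~\eqref{eq:big}.
\end{proof}

\section{Linear and Almost-Linear Kernels on Dense Classes}\label{sec:kernels}

\begin{theorem}\label{thm:main}
Let $\K$ be a monadically dependent class, let $\F$ be admissible, and let $\Pi$ have labeled FII. There is a polynomial-time algorithm that, given $(G,\xi)$ with $G\in\K$, outputs $(G',\xi')$ such that the following hold with $k=\dist(G)+1$.
\begin{enumerate}
\item $(G,\xi)\in\Pi$ if and only if $(G',\xi')\in\Pi$.
\item For every $\eps>0$, the graph $G'$ has $O(k^{1+\eps})$ vertices and is encoded in $O(k^{1+\eps})$ bits.
\item If $\K$ has inherently linear neighborhood complexity, then $|G'|=O(k)$.
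\end{enumerate}
If $\F$ is labeled-wqo, then $G'$ can be taken to be an induced subgraph of $G$. If in addition $\K$ excludes some $K_{s,s}$ as a subgraph, it suffices that $\Pi$ has FII in the sense of~\cite{Gaj} on every class of bounded treedepth.
\end{theorem}

Nowhere dense classes exclude a biclique. So the last sentence, with $\F$ the graphs of treedepth at most $d$, gives the kernel sizes of~\cite{Gaj}.

For the rest of this section we fix $\K$ and $\F$. We may assume that $\K$ is hereditary. Let $G\in\K$ and $k=\dist(G)+1$. A quantity is \emph{small} if it is $O(k^{1+\eps})$ for every $\eps>0$. When $\K$ has inherently linear neighborhood complexity, small means $O(k)$. The hidden constants depend only on $\K$, $\F$ and $\eps$, and on $\Pi$ where a problem is involved. Sums of boundedly many small quantities are small. So is $\nu(x)$, for small $x$ and $\nu$ as in Proposition~\ref{prop:nc}. A relation is \emph{definable} if a first-order formula that depends only on $\F$ expresses it in a suitable coloring of $G$.

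We first prove a counting lemma. We use it to show that every large vertex set has many elements in one set of small cut-rank. This in turn shows that anchored merging cannot get stuck early. The counting lemma adapts the greedy argument for bipartite graphs in~\cite[Section~4]{Gaj}.

\begin{lemma}\label{lem:blocks}
Suppose that two fixed formulas define, in a coloring of $G$, two partitions of a set $U\subseteq V$, into \emph{blocks} and into \emph{types}. Suppose that the number of types is small. Then:
\begin{enumerate}
\item the number of distinct sets of types that occur in blocks is small;
\item there is a constant $t_0$, depending only on $\K$ and the formulas, such that the number of blocks that meet at least $t_0$ types is small.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A$ contain one vertex of each type. Use a new color for a set $U'\subseteq U$, and let $\chi(v,a)$ say that the block of $v$ contains a vertex of $U'$ that has the type of $a$. Take $\nu$ from Proposition~\ref{prop:nc}. The choice $U'=U$ gives the first statement.

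Choose $t_0$ with $\binom{t_0}{2}>\nu(t_0)$, and start with $U'=\emptyset$. Go through the blocks that meet at least $t_0$ types. To each of them assign a pair of its types that has not been assigned before, and add to $U'$ one vertex of the block for each of the two types. If this ever fails, then all pairs among some $t_0$ types have been assigned. In that case $\chi$ defines $\binom{t_0}2$ distinct subsets of a $t_0$-element set, which is impossible. So in the end these blocks define pairwise distinct subsets of $A$, and there are at most $\nu(|A|)$ of them.
\end{proof}

The next lemma is the core of the paper. The difficulty is that neither the perturbation nor the target graph need be definable in $G$. We recover enough of them in a bounded number of rounds.

\begin{lemma}\label{lem:main}
There is a constant $t\ge1$, depending only on $\K$ and $\F$, with the following property. Let $c\ge1$ be an integer and let $Z\subseteq V$ be a set of \emph{terminals}. Suppose that no set $X\subseteq V$ satisfies
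\begin{equation}\label{eq:goal}
\rho_G(X)\le t,\qquad G[X]\in\F^{(t)},\qquad c\le|X\cap Z|\le5c .
\end{equation}
Then $|Z|/c$ is small, with constants that do not depend on $c$.
\end{lemma}
\begin{proof}
Let $w\ge1$ bound the rank-width of $\F$, put $m=4^w$, and choose $\ell$ with $\dist(P_\ell)>m$. Below we apply Lemma~\ref{lem:blocks} to two pairs of formulas that depend only on $\ell$. Let $t_1$ and $t_2$ be the resulting constants, and put $t=\max\{t_1,\,2m+m^2t_2\}$. Write $G=H+M$ off the diagonal, where $H\in\F$ and $M$ is symmetric of rank at most $k$.

\medskip\noindent\emph{Pieces and bundles.}
Take a tree witnessing that $H$ has rank-width at most $w$. While at least $2c$ terminals remain, choose a lowest node with at least $2c$ remaining terminals below it, and remove all remaining vertices below it as one set. Each set has between $2c$ and $4c$ terminals, so we obtain at least $(|Z|-2c)/4c$ sets.

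The chosen nodes form a forest under the ancestor relation, and at least half of them have at most one child in this forest. We call their sets \emph{pieces}. A piece $P$ is the leaf set of a subtree or the difference of two such sets, so $\rho_H(P)\le2w$. It suffices to show that the number of pieces is small.

Divide each piece $P$ into \emph{bundles} according to $H$-neighborhoods outside $P$. A piece has at most $m$ bundles. For a bundle $Q\subseteq P$ and $y\notin P$, let $H(Q,y)$ be the common value of $H(u,y)$ for $u\in Q$.

The vectors $M(u,\cdot)+M(v,\cdot)$, with $u$ and $v$ in a common bundle, span a space of dimension at most $k$. Choose at most $k$ such pairs $(a,a')$ that give a basis. Let $B_0$ be the set of their vertices, and let $\PP_0$ be the set of pieces that meet $B_0$. For a matrix $A$, abbreviate
\[A(u+v,y+y')=A(u,y)+A(u,y')+A(v,y)+A(v,y').\]
Let $u,v$ lie in a common bundle of a piece $P$. Let $y,y'$ lie outside $P$ and outside the pieces of $\PP_0$, and have the same $G$-neighbors in $B_0$. Then
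\begin{equation}\label{eq:diff}
G(u+v,y+y')=0 .
\end{equation}
Indeed, for each chosen pair, both $G(a+a',y+y')$ and $H(a+a',y+y')$ vanish, and hence so does $M(a+a',y+y')$. By linearity $M(u+v,y+y')=0$. Also $H(u+v,y+y')=0$, which proves~\eqref{eq:diff}.

\medskip\noindent\emph{Tame bundles.}
Let $\U\subseteq\mathbb F_2^V$ be a subspace that contains the rows of $M$. A bundle $Q$ of a piece $P$ is \emph{tame} for $\U$ if some $h_Q\in\U$ satisfies $h_Q(y)=H(Q,y)$ for all $y\notin P$. Its vertices are then called tame as well.

\begin{claim}
If $\dim\U$ is small, there is a subspace $\U'\supseteq\U$ of small dimension such that all but a small number of pieces have a bundle that is tame for $\U'$ but not for $\U$.
\end{claim}

Start with the row space of $M$ and apply the claim $m+1$ times. Tame bundles stay tame, so all but a small number of pieces then have $m+1$ tame bundles. No piece has that many bundles, so the number of pieces is small. It remains to prove the claim. In doing so we \emph{discard} a small number of pieces several times. Discarded vertices stay in the graph.

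\medskip\noindent\emph{Step 1: a definable graph on the tame vertices.}
Choose $B\subseteq V$ of size $\dim\U$ such that every vector of $\U$ is determined by its restriction to $B$. The \emph{type} of a vertex is its $G$-neighborhood in $B$. The number of types is small, and having the same type is definable. Discard the pieces that meet $B$.

For a vertex $u$ in a tame bundle $Q$ of a remaining piece, put $g_u=M(u,\cdot)+h_Q\in\U$. This vector agrees with $G(u,\cdot)$ outside the piece of $u$, and in particular on $B$. So $g_u$ depends only on the type of $u$.

For each type, select two of these pieces that contain a tame vertex of that type, or all of them if there are fewer than two. In each selected piece pick such a vertex, and call it a \emph{model} of the type. Then discard all selected pieces. Every tame vertex of a remaining piece now has two models of its type, which lie in distinct discarded pieces.

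For distinct vertices $u,v$ of remaining pieces, with $u$ tame, define
\[D(u,v)=G(u,v)+g_u(v).\]
This vanishes if $u$ and $v$ lie in different pieces. It is definable, because $g_u(v)=G(u^*,v)$ for any model $u^*$ of the type of $u$. If $Q$ is the bundle of $u$, then
\begin{equation}\label{eq:D}
D(u,v)=H(u,v)+h_Q(v).
\end{equation}
If $v$ is tame as well, choose models $u^*$ and $v^*$ in distinct pieces. Then
\[g_u(v)=G(u^*,v)=g_v(u^*)=G(v^*,u^*).\]
In the same way $g_v(u)=G(u^*,v^*)$, so $g_u(v)=g_v(u)$. Thus $D$ is an undirected graph on the tame vertices of the remaining pieces.

On the tame vertices of one piece, the matrix with entries $h_Q(v)=g_u(v)+M(u,v)$ is symmetric and has at most $m$ distinct rows. By~\eqref{eq:D}, the graph $D$ is there an $m$-perturbation of a member of $\F$, so it has no induced $P_\ell$. Call the components of $D$ \emph{cells}. Each cell lies in one piece and has diameter less than $\ell$. Hence the partition into cells is definable.

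\medskip\noindent\emph{Step 2: free cells contain few terminals.}
Apply Lemma~\ref{lem:blocks} with the cells as blocks, and discard every piece that has a cell with at least $t_1$ types. A remaining cell is \emph{free} if $D(u,v)=0$ for all $u$ in the cell and all non-tame $v$ in its piece. If $u$ lies in a free cell, then $G(u,v)=g_u(v)$ for every $v\in V$ outside that cell.

Group the free cells by their sets of types. By Lemma~\ref{lem:blocks}, the number of groups is small. Let $X$ be a union of cells from one group. Fewer than $t_1$ vectors $g_u$ occur for $u\in X$, so $\rho_G(X)<t_1$. For the same reason, $G[X]$ is a $t_1$-perturbation of $D[X]$, and hence $G[X]\in\F^{(t)}$.

A cell has at most $4c$ terminals. So if a group had $c$ or more terminals, a minimal union $X$ with at least $c$ terminals would satisfy~\eqref{eq:goal}. Therefore each group has fewer than $c$ terminals. It follows that the number of pieces with at least $c$ terminals in free cells is at most the number of groups. Discard these pieces.

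\medskip\noindent\emph{Step 3: some non-tame bundle reaches many types.}
Let $P$ be a remaining piece, and let $X_P$ be $P$ without its free cells. Then $X_P$ has between $c$ and $4c$ terminals. If $u$ is in a free cell of $P$ and in the bundle $Q$, then~\eqref{eq:D} gives $H(u,v)=h_Q(v)$ for all $v\in X_P$. Hence $\rho_H(X_P)\le\rho_H(P)+m\le2m$.

For $u\in P$, the bundle and the type of $u$ determine $M(u,B)=G(u,B)+H(u,B)$, and so they determine $M(u,\cdot)$. Suppose that $X_P$ meets at most $mt_2$ types. Then $\rk M(X_P,V)\le m^2t_2$. So $\rho_G(X_P)\le t$, and $G[X_P]$ is a $t$-perturbation of $H[X_P]$. This gives~\eqref{eq:goal}, which is impossible.

For a non-tame bundle $Q\subseteq P$, let $Q^+$ consist of $Q$ and all cells that contain a vertex $u$ with $D(u,v)=1$ for some $v\in Q$. These at most $m$ sets cover $X_P$. So we can choose a non-tame bundle $Q_P$ such that $Q_P^+$ meets at least $t_2$ types.

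\medskip\noindent\emph{Step 4: the chosen bundles have small rank.}
Choose a set $\RR$ of remaining pieces, and a set $Y$ of vertices outside the pieces of $\RR\cup\PP_0$, such that the matrix $\bigl(H(Q_P,y)\bigr)_{P\in\RR,\,y\in Y}$ is square and nonsingular. Do this with $r=|\RR|=|Y|$ as large as possible; $r=0$ is allowed. We show that $r$ is small.

For $u,v\in\bigcup_{P\in\RR}Q_P$, write $u\sim v$ if $G(u+v,y+y')=0$ for all $y,y'\in Y$ that have the same $G$-neighbors in $B_0$. This is a definable equivalence relation. By~\eqref{eq:diff}, each $Q_P$ lies within one of its classes.

Pick a vertex $q_P\in Q_P$ for each $P\in\RR$. The rows $G(q_P,Y)$ have rank at least $r-k$. Regard them as linear forms on $\mathbb F_2^Y$, and restrict them to the span of the vectors $e_y+e_{y'}$, where $y,y'$ are as above and $e_y$ is a unit vector. The codimension of this span is the number $\tau$ of distinct neighborhoods that vertices of $Y$ have in $B_0$, and $\tau$ is small. The restricted forms have rank at least $r-k-\tau$. So $\sim$ has at least $r-k-\tau$ classes.

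For each class of $\sim$, form a block as the union of the sets $Q_P^+$ with $Q_P$ in that class. These blocks are disjoint. They are definable, because $\sim$, $D$ and the cells are definable and $D$ vanishes between pieces. Each block meets at least $t_2$ types. By Lemma~\ref{lem:blocks} the number of blocks is small, and hence so is $r$.

\medskip\noindent\emph{Step 5: the chosen bundles become tame.}
For $P\in\RR$, let $f_P\in\mathbb F_2^V$ equal $H(Q_P,\cdot)$ outside $P$ and zero on $P$. Let $\U'$ be spanned by $\U$, the vectors $f_P$, and the indicator vectors of all bundles in the pieces of $\RR\cup\PP_0$. Its dimension is small. Discard the pieces of $\RR\cup\PP_0$ and the pieces that meet $Y$.

Let $P$ be a remaining piece. By nonsingularity, some linear combination $h$ of the vectors $f_{P'}$, $P'\in\RR$, agrees with $H(Q_P,\cdot)$ on $Y$. Suppose that the two differ at a vertex $y$ outside $P$ and outside the pieces of $\RR\cup\PP_0$. Then adding $P$ to $\RR$ and $y$ to $Y$ gives a larger nonsingular matrix, contrary to our choice.

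So outside $P$ they can differ only on the pieces of $\RR\cup\PP_0$. Both are constant on each bundle of those pieces, so we can remove the difference by adding indicator vectors to $h$. Thus $Q_P$ is tame for $\U'$. This proves the claim and the lemma.
\end{proof}

We now obtain a decomposition that does not depend on the problem.

\begin{lemma}\label{lem:decomp}
There are constants $t,b$ and a polynomial-time algorithm that partitions $V$ into a small number of parts, as follows. Each part is built from singletons by merging at most $b$ sets at a time, and every set that arises has cut-rank at most $t$.
\end{lemma}
\begin{proof}
Take $t$ from Lemma~\ref{lem:main} and $f$ from Lemma~\ref{lem:anchor}. Put $c=f(t)+t$ and $b=5c+t$. Start with the singletons. As long as there is an anchored union of between $2$ and $b$ parts with cut-rank at most $t$, merge it. Exhaustive search does this in polynomial time.

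Let $Z$ be the set of anchors of the final partition, and suppose that some set $Y$ satisfies~\eqref{eq:goal}. Lemma~\ref{lem:round} gives a union of cut-rank at most $t$ that has between $c-t=f(t)$ and $5c+t=b$ parts. By Lemma~\ref{lem:anchor} another merge is possible, a contradiction. So $|Z|$ is small by Lemma~\ref{lem:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm of Lemma~\ref{lem:decomp} and put $q=2^t$. For each set $X$ that arises, label $G[X]$ by neighborhoods outside $X$. Splitting each merge into binary merges shows that $G[X]$ has rank-width at most $bt$. Fix a representative of each of the finitely many classes of $\equiv$ on $q$-labeled graphs of this rank-width.

We compute the representative of each $G[X]$, and its offset, from the bottom up. Let $X$ be merged from $X_1,\dots,X_j$. The labels in these sets determine the edges between them, and they determine the labels in $X$. So we can substitute the representatives of $G[X_1],\dots,G[X_j]$ one after another, adding up the offsets. The result is a labeled graph of bounded size that is equivalent to $G[X]$. A finite table gives its representative and the further offset.

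Substituting representatives for the final parts in the same way gives an equivalent instance $(G',\xi')$, and $|G'|$ is small. The graph $G'$ is determined by the list of representatives and by the subgraph of $G$ induced by one vertex for each label of each part, listed part by part. Lemma~\ref{lem:encode} gives the bound on the number of bits.

\medskip
Now let $\F$ be labeled-wqo. Here we follow~\cite[Section~3]{Gaj} in using minimal induced subgraphs as representatives. The $q$-labeled members of $\F^{(t)}$ fall into finitely many classes of $\equiv$. By Lemma~\ref{lem:wqo}, each class has finitely many minimal members under labeled induced subgraphs. Let $c$ exceed all their sizes.

As long as some $X$ satisfies~\eqref{eq:goal} with $Z=V$, replace $G[X]$ by an equivalent proper induced subgraph and update $\xi$. Since $|X|\le5c$, exhaustive search and a finite table suffice. The final graph $G'$ is an induced subgraph of $G$, so $G'\in\K$ and $\dist(G')\le\dist(G)$. Lemma~\ref{lem:main}, applied to $G'$, shows that $|G'|$ is small. Lemma~\ref{lem:encode} again bounds the number of bits.

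\medskip
Finally, suppose in addition that $\K$ excludes $K_{s,s}$, and let $X$ satisfy~\eqref{eq:goal} with $Z=V$. By Lemma~\ref{lem:wqo}, the graph $G[X]$ has no long induced path. A graph with a very long path contains a long induced path or a $K_{s,s}$ subgraph~\cite{GRS}. So the treedepth of $G[X]$ is bounded independently of $c$.

A label of $X$ that is carried by at least $s$ vertices has fewer than $s$ neighbors outside $X$. Add these neighbors to $X$, for all such labels. In the resulting set, at most $sq$ vertices have a neighbor outside. This set is therefore an ordinary protrusion whose boundary size and treedepth are bounded independently of $c$. By~\cite[Section~3]{Gaj}, for a problem with FII on bounded treedepth, such a protrusion can be replaced by an induced subgraph of bounded size. We choose $c$ above this bound and conclude as before.
\end{proof}

\subsection{Problems without finite integer index}

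Lemma~\ref{lem:decomp} is also useful when FII fails. A \emph{CMSO optimization problem} asks whether there is a vertex set $T$ with $|T|\le\xi$ (or with $|T|\ge\xi$) that satisfies a fixed CMSO formula $\varphi(T)$. Examples are \textsc{Independent Set}, \textsc{Independent Dominating Set} and \textsc{Connected Feedback Vertex Set}.

\begin{corollary}
Every CMSO optimization problem has, on $\K$, a compression to $O(k^{2+\eps})$ bits for every $\eps>0$. If $\K$ has inherently linear neighborhood complexity, then $O(k^2)$ bits suffice.
\end{corollary}
\begin{proof}
Let $n=|G|$, and let the partition of Lemma~\ref{lem:decomp} have $N$ parts. We may assume $-1\le\xi\le n+1$. By the composition theorem~\cite{CE}, pairs consisting of a $q$-labeled graph and a vertex subset fall into finitely many classes, such that members of one class are interchangeable for $\varphi$ in every context. Dynamic programming along the merges computes, for each part and each class, the optimal size of a subset that realizes this class.

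These $O(N)$ numbers, the adjacencies between the labels of the parts, and $\xi$ take $O(N^2+N\log n)$ bits. They determine the answer: try all $2^{O(N)}$ choices of one class per part, and evaluate $\varphi$ by brute force on the $O(N)$-vertex graph formed by the representatives. If $N\le\log n$, this takes polynomial time and we solve the instance. Otherwise the description has $O(N^2)$ bits.
\end{proof}

\subsection{Extension to structured modulators}

The theorem also extends the linear kernels of~\cite{EGS} on classes of bounded expansion. Suppose that $G$ has disjoint sets $E_1,\dots,E_j$, each of cut-rank and rank-width at most $w$, and that the set $W$ of the other vertices satisfies $\dist(G[W])<k$. Then statements 1--3 of Theorem~\ref{thm:main} hold with $k+j$ in place of $k$.

To see this, note that Lemma~\ref{lem:decomp} does not use the condition $G[X]\in\F^{(t)}$ in~\eqref{eq:goal}. If some $E_i$ has at least $c$ terminals, then its tree gives a subset with between $c$ and $2c$ terminals and cut-rank at most $2w\le t$. Otherwise all but $jc$ terminals lie in $W$. We can write $G=H+M$ with $\rk M\le k+2jw$, with $H[W]\in\F$, and with no edge of $H$ leaving $W$. The proof of Lemma~\ref{lem:main} then applies unchanged to pieces taken from $H[W]$.

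\section{Lower Bounds for the Target and the Graph Class}\label{sec:lower}

In this section the inputs are vertex-colored graphs. We first show that the target has to be far from long paths.

\begin{theorem}\label{thm:target}
There are a class $\K$ of bounded expansion and an MSO sentence $\varphi$ with the following property. Let $\F$ be an infinite hereditary class for which $\dist(P_n)$ is bounded. Then deciding $\varphi$ on $\K$ has no compression of size polynomial in $\dist(G)+1$, unless $\collapse$.
\end{theorem}
\begin{proof}
Take a CNF formula with $n$ variables and no empty clause. Write it as a sequence of literals, with a separator after each clause. Let $L$ be $n$ plus the length of this sequence. Place the symbols in order on a path, at distance $L$ from one another. Add a vertex for each variable and join it to its occurrences. Use colors for variables, positive literals, negative literals and separators.

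Satisfiability is expressed by an MSO sentence $\varphi$: there is a set of true variables such that every maximal subpath without separators contains a true literal. The graph differs from a path only at pairs that involve a variable vertex, so its distance from $\F$ is at most $2n+O(1)$. A polynomial compression would thus compress \textsc{Sat} to $n^{O(1)}$ bits, which implies $\collapse$~\cite{FS}.

Let $\K$ consist of these graphs. Each has girth at least $L$ and at most $L$ vertices of degree three or more. Suppose that one of them has a minor of minimum degree at least three whose branch sets have radius at most $r$. Every branch set contains a vertex of degree three or more. So the minor has at most $L$ vertices, and hence a cycle of length at most $2\log_2L+2$. This gives $L\le(2r+1)(2\log_2L+2)$. For each $r$, therefore, all depth-$r$ minors of all but finitely many members of $\K$ are $2$-degenerate. So $\K$ has bounded expansion.
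\end{proof}

For the graph class we use the obstructions of Dreier, M\"ahlmann and Toru\'nczyk~\cite{DMT}. Let $r\ge1$. An \emph{$r$-crossing of order $n$} has roots $a_1,\dots,a_n,b_1,\dots,b_n$ and disjoint $r$-vertex paths $\pi_{ij}$ for $1\le i,j\le n$. There are three kinds.
\begin{itemize}
\item In the \emph{star} crossing, the first vertex of $\pi_{ij}$ is adjacent to $a_i$, and the last vertex to $b_j$.
\item The \emph{clique} crossing is the star crossing with the neighborhood of each root made a clique.
\item In the \emph{half-graph} crossing, the first vertex of $\pi_{ij}$ is adjacent to $a_1,\dots,a_i$, and the last vertex to $b_1,\dots,b_j$.
\end{itemize}
The $r+2$ \emph{layers} are the set of roots $a_i$, the set of roots $b_j$, and the $r$ positions on the paths. A \emph{flipped} crossing is obtained by complementing the edges within some layers and between some pairs of layers. The \emph{comparability grid} of order $n$ is the comparability graph of the product order on $\{1,\dots,n\}^2$. Every permutation graph is an induced subgraph of a comparability grid.

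\begin{proposition}[\cite{DMT}]\label{prop:patterns}
A hereditary class that is not monadically dependent contains all comparability grids or, for some $r\ge1$, flipped $r$-crossings of arbitrarily large order.
\end{proposition}

\begin{theorem}\label{thm:class}
Let $\K$ be a hereditary class that is not monadically dependent and misses some permutation graph. Then there are an integer $r$ and an MSO sentence $\varphi$ with the following property, where $\F$ is the class of graphs of treedepth at most $r$ and $k=\dist(G)+1$. For every $\eps>0$, deciding $\varphi$ on $\K$ has no compression to $O(k^{2-\eps})$ bits, unless $\collapse$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:patterns}, the pigeonhole principle and heredity, $\K$ contains flipped $r$-crossings $G_n$ of every order $n$, all of one kind and with one pattern of flips. Undoing the flips is an $(r+2)$-perturbation. Removing the edges at the roots is a $4n$-perturbation, and removing the cliques, if any, is a $2n$-perturbation. What remains is a disjoint union of paths with at most $r$ vertices each. Hence $\dist(G_n)\le6n+r+2$.

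Let $J$ be a graph on $\{1,\dots,n\}$. Color $G_n$ by its layers. In addition, color the first vertex of $\pi_{ij}$ as \emph{diagonal} if $i=j$, and as an \emph{edge} if $ij\in E(J)$. Consecutive path layers are joined by a perfect matching or by its complement, so a first-order formula finds the last vertex of a path from its first vertex. Two paths have the same first index exactly when their first vertices have the same neighbors among the $a_i$. The second index is recognized in the same way at the last vertices.

So an MSO sentence $\varphi$ can say that the diagonal vertices split into four sets such that, for each edge vertex, the diagonal vertex with its first index and the diagonal vertex with its second index lie in different sets. This holds exactly when $J$ is $4$-colorable. By a theorem of Jansen and Pieterse~\cite{JP}, \textsc{4-Coloring} on $n$-vertex graphs has no compression to $O(n^{2-\eps})$ bits unless $\collapse$.
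\end{proof}

Together with Theorem~\ref{thm:main}, these results give two dichotomies.

\begin{corollary}
Assume $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$. Say that $(\K,\F)$ is \emph{good} if every CMSO sentence on colored graphs from $\K$ has a compression to $O(k^{1+\eps})$ bits for every $\eps>0$, where $k=\dist(G)+1$.
\begin{enumerate}
\item An infinite hereditary class $\F$ of bounded rank-width is admissible if and only if $(\K,\F)$ is good for all monadically dependent $\K$.
\item A hereditary class $\K$ that misses some permutation graph is monadically dependent if and only if $(\K,\F)$ is good for all admissible $\F$.
\end{enumerate}
\end{corollary}

\section{Conclusions and Further Research}\label{sec:concl}

Protrusion replacement does not need sparsity, and the target does not need bounded depth. It suffices that the input class is monadically dependent and that the target has bounded rank-width and is far from long paths.

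The main open case is that of hereditary classes that contain all permutation graphs but, for each $r$, only flipped $r$-crossings of bounded order. These classes are not monadically dependent, so Theorem~\ref{thm:main} does not apply. The proof of Theorem~\ref{thm:class} does not apply either. It is possible that the crossings alone mark the boundary for almost-linear kernels.

The exponent in our running time depends on the classes and, for induced subgraphs, on the problem. Can the decomposition of Lemma~\ref{lem:decomp} be computed in almost linear time? Finally, we do not know whether CMSO optimization problems can be compressed to $O(k^{1+\eps})$ bits.

\end{document}
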